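# Edge-transitive embeddings of complete multigraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gyürki, Pavlíková and Širáň classified the orientably-regular embeddings of the complete multigraphs $K_n^{(t)}$. We remove the hypotheses of orientability and arc-transitivity. For all $n\ge2$ and $t\ge1$ we classify and count the edge-transitive embeddings of $K_n^{(t)}$ in closed surfaces. Such an embedding exists if and only if $n$ is a prime power, or $n=6$ and $t$ divides $8$. The proofs use neither machine computation nor the classification of finite simple groups.

## 1. Introduction

A *map* is a cellular embedding of a finite connected graph in a closed surface. Isomorphisms may reverse orientation unless we say otherwise. The graph $K_n^{(t)}$ has $n$ vertices and $t$ edges between each pair of them. We write $D_r$ for the dihedral group of order $2r$. The bracket $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

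### Previous results

Biggs [1] and James and Jones [8] determined the orientably-regular embeddings of $K_n$. Gyürki, Pavlíková and Širáň [4] extended this to all multiplicities. They proved that for $n\ge5$ the graph $K_n^{(t)}$ has an orientably-regular embedding if and only if $n=p^k$ is a prime power, with $t$ odd if $n$ is odd. As oriented maps, there are $\varphi(n-1)/k$ embeddings for odd $t$, and twice as many when $n$ and $t$ are even. They also treat $n\le4$; for dipoles and multicycles see also [2, 5, 12].

For $t=1$, the edge-transitive embeddings were classified by Jones [9], completing work of James [6, 7] and Wilson [13].

Li and Liu [11, §1] report that the *arc-transitive* embeddings of complete multigraphs and of multicycles have been classified in work which they cite. I have not seen that work and do not use it. I claim no priority for the arc-transitive cases below.

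### New results

We determine, for every $t\ge2$, the edge-transitive embeddings that are not arc-transitive. This gives an existence criterion and an exact enumeration of all edge-transitive embeddings. The theorems contain the main theorems of both [4] and [9].

**Theorem 1.** *Let $n\ge2$ and $t\ge1$. The graph $K_n^{(t)}$ has an edge-transitive embedding if and only if $n$ is a prime power, or $n=6$ and $t\in\{1,2,4,8\}$. It has an orientable one if and only if $n$ is a prime power.*

For a prime power $q=p^k\ge5$, put $d=t(q-1)$. We define two families of oriented maps with vertex set $\mathbb F_q$.

* **The maps $\mathcal A(\xi,j)$.** Let $\xi\in\mathbb F_q$ be primitive, and let $j\in\mathbb Z_d$ satisfy $2j=0$ and $\xi^j=-1$. The edge-ends at $x$ are $(x,i)$, $i\in\mathbb Z_d$, in their natural cyclic order. The ends $(x,i)$ and $(x+\xi^i,i+j)$ form an edge.

* **The maps $\mathcal B(\xi,j)$.** Suppose $d=2h$. Let $\xi$ satisfy $\xi^h=1$ and $\pm\langle\xi\rangle=\mathbb F_q^*$, and let $j\in\mathbb Z_h$. For each $(x,i)\in\mathbb F_q\times\mathbb Z_h$ take an edge with an end labelled $i^+$ at $x$ and an end labelled $i^-$ at $x+\xi^i$. The cyclic order at every vertex is
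$$0^+,\ j^-,\ 1^+,\ (j+1)^-,\ \dots,\ (h-1)^+,\ (j+h-1)^-.$$

The first family consists of the maps of [4]. The second extends James's construction [7], which is the case $t=1$.

**Theorem 2.** *Let $q=p^k\ge5$. The edge-transitive embeddings of $K_q^{(t)}$ are exactly the maps $\mathcal A(\xi,j)$, the maps $\mathcal B(\xi,j)$ with $2j\ne1$, and the Petrie duals of these maps.*

*The maps $\mathcal A$ and $\mathcal B$ are chiral, and their Petrie duals are non-orientable. The maps $\mathcal B(\xi,j)$ with $2j\neq1$ are not arc-transitive. Two of the listed oriented maps are isomorphic as oriented maps exactly when they differ by Galois conjugation of $\xi$ and, in the family $\mathcal B$, possibly by $j\mapsto1-j$.*

*The total number of edge-transitive embeddings, up to isomorphism, is*
$$\frac{\varphi(q-1)}{k}\left(\beta+\delta\left\lfloor\frac{t(q-1)}4\right\rfloor\right),$$
*where $\beta=[t\text{ odd}]+2[q,t\text{ even}]$ and $\delta=[t\text{ even}]+[q\equiv3 \bmod 4]$.*

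The term $\beta$ counts the arc-transitive maps. For fixed $q$ it is bounded, whereas the second term is unbounded.

For the remaining orders we use the fourteen Graver–Watkins classes, recalled in §2. Let $e_T$ be the number of embeddings of $K_n^{(t)}$ in class $T$. Petrie duality gives $e_{2^P}=e_{2^*}$, $e_{4^P}=e_{4^*}$ and $e_{5^P}=e_{5^*}$.

**Theorem 3.** *For $n=6,4,3$ the numbers $e_T$ are as follows. All classes other than those listed and their Petrie duals are empty.*

*(a) For $n=6$, every embedding is non-orientable, and only the following multiplicities occur.*

| $t$ | $e_1$ | $e_{2^*}$ | $e_{4^*}$ | total |
|---|---|---|---|---|
| 1 | 2 | 0 | 0 | 2 |
| 2 | 8 | 4 | 0 | 16 |
| 4 | 0 | 20 | 20 | 80 |
| 8 | 0 | 0 | 100 | 200 |

*(b) For $n=4$:*

| $t$ | $e_1$ | $e_{2^*}$ | $e_{4^*}$ | total |
|---|---|---|---|---|
| odd | 2 | 0 | 0 | 2 |
| $2 \bmod 4$ | 4 | $(3t+2)/4$ | 0 | $3t/2+5$ |
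| $4 \bmod 8$ | 8 | $3t/2+1$ | $(15t-12)/8$ | $27t/4+7$ |
| $8 \bmod 16$ | 8 | $3t/2+4$ | $15t/4-3$ | $21t/2+10$ |
| $0 \bmod 16$ | 8 | $3t/2+4$ | $15t/4$ | $21t/2+16$ |

*(c) For $n=3$, let $\kappa$ be the number of solutions of $f^3=1$ in $\mathbb Z_t$. Then:*

| $t$ | $e_1$ | $e_{2^*}$ | $e_{2\mathrm{ex}}$ | $e_{4^*}$ |
|---|---|---|---|---|
| odd | 2 | $(t-1)/2$ | $\kappa-1$ | 0 |
| $2\bmod4$ | $[t=2]$ | $t+1$ | 0 | $t\kappa/2-1$ |
| $0\bmod4$ | 0 | $t+2[t=4]$ | 0 | $t\kappa/2+t+8[t=8]$ |

*and*
$$e_{5^*}=\frac12\sum_{f\in\mathbb Z_t,\ f^3=1,\ f\ne1}\left\lfloor\frac{\gcd(f-1,t)}2\right\rfloor .$$

The proof describes these maps by explicit groups and generators. For example, $K_6^{(8)}$ has 200 edge-transitive embeddings and no arc-transitive one. The case $n=2$ is Theorem 7 in §8.

We use the parent groups of [3, 9]. As in [4, 10], we study the kernel of the action on vertices. The Schur multiplier calculation used in [4] is replaced by a short argument with a commutator form.

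## 2. Maps and generators

We use the standard algebraic description of maps, as in [9]. Put
$$\Gamma=\langle r_0,r_1,r_2\mid r_i^2=(r_0r_2)^2=1\rangle,\qquad E=\langle r_0,r_2\rangle,\qquad W=\langle r_1,r_2\rangle .$$
A map $M$ is a transitive right action of $\Gamma$ on a finite set $\Phi$ of flags, with torsion-free stabiliser $S$. Its edges and vertices are the orbits of $E$ and $W$. Isomorphism classes of maps correspond to conjugacy classes of subgroups $S$, and $\operatorname{Aut}M\cong N_\Gamma(S)/S$. The map is orientable if and only if $S$ consists of words of even length.

Petrie duality interchanges $r_0$ and $r_0r_2$ and preserves the underlying graph. If a map and its Petrie dual are both orientable, every word in $S$ contains $r_0$ an even number of times, so the graph is bipartite.

### Types

Let $G\le\operatorname{Aut}M$ be edge-transitive. Its *type* is the $\Gamma$-set $X=G\backslash\Phi$, on which $E$ is transitive. There are fourteen possibilities.

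* If $|X|=1$, the type is $1$.
* If $|X|=2$, the type is $2$, $2^*$, $2^P$, $2\mathrm{ex}$, $2^*\mathrm{ex}$ or $2^P\mathrm{ex}$, according as the set of $i$ for which $r_i$ acts nontrivially is $\{0\}$, $\{2\}$, $\{0,2\}$, $\{0,1\}$, $\{1,2\}$ or $\{0,1,2\}$.
* If $|X|=4$, the type is $3$ when $r_1$ acts trivially. It is $5$, $5^*$ or $5^P$ when $r_1$ acts as $r_2$, $r_0$ or $r_0r_2$. It is $4$, $4^*$ or $4^P$ when $r_1$ acts as a single 2-cycle of $r_2$, $r_0$ or $r_0r_2$.

The *class* of $M$ is the type of $\operatorname{Aut}M$. The arc-transitive types are $1,2^*,2^P,2^*\mathrm{ex},2^P\mathrm{ex}$. The types $2,3,4,5$ are not vertex-transitive and force the graph to be bipartite, so they arise here only for $n=2$.

Up to Petrie duality there are six vertex-transitive types. The Reidemeister–Schreier process gives the following presentations of a point stabiliser $P_T$ of $X$. The relations $s_1^2=s_2^2=1$ are understood.

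| $T$ | generators of $P_T\cap W$ | further generator $g$ | further relations |
|---|---|---|---|
| $1$ | $s_1=r_1,\ s_2=r_2$ | $r_0$ | $g^2=[g,s_2]=1$ |
| $2^*$ | $s_1=r_1,\ s_2=r_2r_1r_2$ | $r_0$ | $g^2=1$ |
| $2\mathrm{ex}$ | $s_1=r_1r_2r_1,\ s_2=r_2$ | $r_0r_1$ | $g^{-1}s_2g=s_1$ |
| $4^*$ | $s_1=r_1,\ s_2=(r_2r_1)^3r_2$ | $r_0r_2r_1r_2$ | none |
| $2^P\mathrm{ex}$ | $a=r_1r_2$ | $r_0r_2$ | $g^2=1$ |
| $5^*$ | $a=(r_1r_2)^2$ | $r_0r_1$ | none |

Call the first four types *dihedral* and the last two *cyclic*. In a dihedral type put $a=s_1s_2$, and call the elements $a^is_2$ *reflections*.

### Data

A *datum of type $T$* is a finite group $G$ with generators $(s_1,s_2,g)$ or $(a,g)$ satisfying the relations in the table, subject to two conditions:

* in a dihedral type, $s_1,s_2\ne1$;
* $G$ is 2-homogeneous, that is, transitive on unordered pairs, on the $n\ge2$ cosets of $H=\langle s_1,s_2\rangle$ or $H=\langle a\rangle$, respectively.

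Data are taken up to isomorphisms respecting the generators.

**Lemma 4.** *Taking the kernel of $P_T\to G$ gives a bijection from the data of type $T$ with $|G:H|=n$ and*
$$|H|\,|X|=2t(n-1) \tag{1}$$
*to the normal subgroups of $P_T$ that are flag stabilisers of embeddings of $K_n^{(t)}$.*

*Proof.* Suppose that a flag stabiliser $S$ is normal in $P_T$. Then $G=P_T/S$ is transitive on vertices and edges, and the stabiliser of the base vertex is the image $H$ of $P_T\cap W$. As $g\in r_0W$, the base edge joins the cosets $H$ and $gH$. The graph is therefore a complete multigraph exactly when $H\neq G$ and $G$ is 2-homogeneous on $G/H$. Counting flags gives $|G||X|=4t\binom n2$, which is (1).

Conversely, the kernel of a datum is torsion-free. Indeed, $P_T$ is a free product of cyclic groups and, in type 1, the group $E$. Its finite factors embed in $G$, because $s_i\ne1$ and $g\notin H$. ∎

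A *marked group* is a datum with $g$ forgotten. A 2-homogeneous action is primitive, so $H$ is maximal. Thus every $g\in G\setminus H$ satisfying the relations gives a datum, and the automorphisms of the marked group permute these $g$ freely.

### Counting maps

Fix $n$ and $t$, and let $N_T$ be the number of data of type $T$. A datum *admits* a sign pattern $\epsilon$ if some homomorphism $G\to\{\pm1\}$ takes those values on $(s_1,s_2,g)$, or on $(a,g)$. Let $N_T^\epsilon$ count the data admitting $\epsilon$. Let $N_1^\circ$ count the data of type 1 admitting both $(-,-,-)$ and $(+,-,+)$. Then
$$\begin{aligned}
e_1&=N_1, & 2e_{2^*}&=N_{2^*}-N_1^{+-+},\\
2e_{2\mathrm{ex}}&=N_{2\mathrm{ex}}-N_1^{-+-}, & 2e_{2^P\mathrm{ex}}&=N_{2^P\mathrm{ex}}-N_1^{---},\\
2e_{4^*}&=N_{4^*}-N_{2^*}^{+--},
\end{aligned}\tag{2}$$
and
$$4e_{5^*}=N_{5^*}-N_{2^*}^{---}-N_{2\mathrm{ex}}^{--+}-N_{2^P\mathrm{ex}}^{--}+2N_1^\circ. \tag{3}$$

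To see this, note that a map of class $T$ has exactly $|N_\Gamma(P_T):P_T|$ flag stabilisers with normaliser $P_T$. From $N_T$ we must therefore subtract the kernels with larger normaliser.

* For a type with $|X|=2$, the only larger group is $\Gamma$.
* In type $4^*$, the group $\Gamma$ acts on $X$ as $D_4$. The only group strictly between $P_{4^*}$ and $\Gamma$ is its normaliser $P_{2^*}$.
* The group $P_{5^*}$ is normal with quotient $C_2^2$. The intermediate groups are $P_{2^*}$, $P_{2\mathrm{ex}}$ and $P_{2^P\mathrm{ex}}$.

In each case the displayed sign pattern is the character of the larger group whose kernel is $P_T$. This proves (2), and inclusion–exclusion gives (3).

The same argument identifies the data that give the same map of class $T$. In classes $2^*$, $2\mathrm{ex}$ and $4^*$ they are $(s_1,s_2,g)$ and $(s_2,s_1,g^{-1})$. In class $5^*$ they form an orbit under $(a,g)\mapsto(a^{-1},g^{-1})$ and $(a,g)\mapsto(a^{-1},ga)$.

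## 3. The groups

From now on $K$ is the kernel of the action on vertices, and bars denote images in $G/K$.

**Proposition 5.** *Let a finite group $G$ act 2-homogeneously on $n\ge4$ points, with point stabiliser $H$ and kernel $K$.*

*(a) Suppose $H=\langle a\rangle$. Then $n=q$ is a prime power, $K$ is central, and $G=QH$ with $Q=G'$. Moreover, one of the following holds:*

* *$Q$ is the additive group of $\mathbb F_q$, $G=Q\rtimes H$, and $a$ acts as multiplication by an element $\xi$ with $\pm\langle\xi\rangle=\mathbb F_q^*$;*
* *$q=4$, $Q$ is the quaternion group $Q_8$, and $Q\cap H=Z(Q)$.*

*(b) Suppose $H$ is generated by involutions $s_1,s_2$. Then $K\le\langle s_1s_2\rangle$. Either $n=4$ and $\bar G=S_4$, or $n=6$ and $G$ is $A_5$ or $A_5\times C_2$.*

*Proof.* The group $\bar G$ is primitive. If its order is even, an involution swaps two points, so $\bar G$ is 2-transitive and $|\bar H|\ge n-1$. Otherwise $|\bar H|$ is odd and at least $(n-1)/2$. In either case $|\bar H|\ge3$. By primitivity, distinct points have distinct stabilisers, and any two of these generate $G$.

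**(a)** The intersection of two point stabilisers of $\bar G$ is normal in both, hence in $\bar G$, and so is trivial. By Frobenius's theorem, $\bar G=V\rtimes\bar H$ with $V$ regular, and $|\bar H|$ divides $n-1$.

By 2-homogeneity, any two nonidentity elements of $V$ are $\bar H$-conjugate up to inversion. Hence they all have the same prime order $p$, and $V$ has no proper nontrivial $\bar H$-invariant subgroup. It follows that $V=Z(V)$ is elementary abelian and irreducible. By Schur's lemma we may identify $V$ with $\mathbb F_q$ so that $a$ acts as a scalar $\xi$. Then $\pm\langle\xi\rangle=\mathbb F_q^*$.

Every point stabiliser centralises $K$, so $K$ is central. The preimage of $V$ is therefore nilpotent. Let $U$ be its Sylow $p$-subgroup, and put $Q=[U,\langle a\rangle]$. Then $Q$ is normal in $G=UH$ and maps onto $V$. So $G=QH$ and $Q=G'$.

The automorphism of $U$ induced by $a$ has order dividing $q-1$. By coprime action, $[Q,\langle a\rangle]=Q$. Thus $x\mapsto[x,a]$ is surjective, hence injective, on $Q/Q'$. This gives $Q\cap K\le Q'$. As $V$ is abelian and regular,
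$$Q\cap H=Q\cap K=Q'.$$
If $Q'=1$, we have the first alternative.

Otherwise $Q'$ is cyclic, central and of exponent $p$. Commutation then defines a nonzero $\mathbb F_p$-bilinear form $B:\mathbb F_q\times\mathbb F_q\to\mathbb F_p$. This form is invariant under $\xi$ and under $-1$, hence under all of $\mathbb F_q^*$. It is therefore nondegenerate, and
$$B(\lambda x,y)=B(x,\lambda^{-1}y)\qquad(\lambda\ne0).$$
Additivity now gives $(1+\lambda)^{-1}=1+\lambda^{-1}$, that is, $\lambda^2+\lambda+1=0$, for every $\lambda\ne0,-1$. Hence $q=4$. So $Q$ is nonabelian of order 8 and has an automorphism of order 3, which forces $Q\cong Q_8$.

**(b)** Put $a=s_1s_2$. A normal subgroup of $H$ containing a reflection has index at most 2. Hence $K\le\langle a\rangle$, we have $\bar H\cong D_r$ with $r\ge2$, and $\bar G$ is 2-transitive. A two-point stabiliser $L\le \bar H$ is core-free in $\bar H$. It therefore meets $\langle\bar a\rangle$ trivially, and $|L|\le2$.

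Exactly $|L|$ elements of $\bar G$ swap a given pair of points. So the involutions of $\bar G$ have at most $|L|\binom n2$ two-cycles in total. If $\bar H$ contains $i$ involutions with just one fixed point, then these and their conjugates contribute $i\binom n2$ two-cycles. Thus $i\le|L|$.

If $L=1$, then $i\ge r\ge2$, a contradiction. So $|L|=2$, $r=n-1$, and $\bar H$ acts on the other points as on the vertices of an $r$-gon. If $r$ is even, then $i=r/2+1\ge3$, again a contradiction.

Hence $r$ is odd. There are then $\binom n2$ involutions with exactly two fixed points, so $(n-2)/2\le2$. Thus $n=4$ or $6$, and $|\bar G|=24$ or $60$. In the first case $\bar G=S_4$. In the second, $\bar G$ has six Sylow 5-subgroups and so is $A_5$.

The perfect group $A_5$ acts trivially on the cyclic group $K$, while $s_1$ inverts $K$. So $|K|\le2$ when $n=6$. The only nonsplit extension of $C_2$ by $A_5$ is $\mathrm{SL}_2(5)$, which is excluded because it has just one involution. ∎

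## 4. Proof of Theorem 2

Translations act on each of the maps $\mathcal A$ and $\mathcal B$. So does multiplication by $\xi$, combined with adding 1 to all labels. The group they generate is transitive on edges and 2-homogeneous on vertices. As the valency is $d$, these maps are edge-transitive embeddings of $K_q^{(t)}$.

**Completeness.** Let $M$ be any edge-transitive embedding, and put $G=\operatorname{Aut}M$. By Proposition 5, after passing to the Petrie dual if necessary, $M$ has class $2^P\mathrm{ex}$ or $5^*$. In both cases $P_T$ consists of even words. Thus $M$ is orientable and every automorphism preserves orientation. The Petrie dual of $M$ is non-orientable, because the graph is not bipartite.

By Proposition 5(a), the vertex set is $\mathbb F_q$ and $G=\mathbb F_q\rtimes\langle a\rangle$, with $a$ acting as a scalar $\xi$. Orient $M$ so that $a$ is the positive rotation about $0$ through one step (class $2^P\mathrm{ex}$) or two steps (class $5^*$). Rescale so that the base edge goes from $0$ to $1$.

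In class $2^P\mathrm{ex}$, the group $G$ is regular on edge-ends, so $\xi$ is primitive. Give the label $(x,i)$ to the image of the base end under $(x,a^i)$. The other end of the base edge is $(1,j)$ for some $j$. Hence $(x,i)$ is paired with $(x+\xi^i,i+j)$. This pairing is an involution, so $2j=0$ and $\xi^j=-1$. Thus $M=\mathcal A(\xi,j)$.

In class $5^*$, the group $G$ is regular on edges and $a$ has order $h=d/2$. The image of the base edge under $(x,a^i)$ goes from $x$ to $x+\xi^i$. Label its ends $i^+$ and $i^-$. The positive and negative ends at $0$ are the two orbits of $\langle a\rangle$, so they alternate. Let $j^-$ follow $0^+$. Applying powers of $a$ and translations gives $M=\mathcal B(\xi,j)$.

**Isomorphisms.** Galois conjugation of $\xi$ gives isomorphic oriented maps. The substitution $x\mapsto-x$, $i^\pm\mapsto i^\mp$ is an orientation-preserving isomorphism $\mathcal B(\xi,j)\to\mathcal B(\xi,1-j)$. If $2j=1$, it is an additional automorphism, so the map does not have class $5^*$.

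In each of our maps the translation group equals $(\operatorname{Aut}M)'$. Indeed, it is contained in that group, which has order $q$ by Proposition 5. This yields two invariants of the oriented map.

The first is the minimal polynomial of the one-step or two-step vertex rotation acting on $(\operatorname{Aut}M)'$. It determines $\xi$ up to Galois conjugacy.

For the second, take an edge-end at a vertex $x$, and translate the other end of that edge to $x$. Record the number of rotation steps from the first end to this translate, modulo $d$. In $\mathcal A(\xi,j)$ the result is always $j$. In $\mathcal B(\xi,j)$ the results are $\pm(1-2j)$, which determine the set $\{j,1-j\}\subseteq\mathbb Z_h$.

If $2j\ne1$ in $\mathbb Z_h$, these two results are distinct. Then $\mathcal B(\xi,j)$ is not isomorphic to any map $\mathcal A$, so it has class $5^*$ and is not arc-transitive. This proves the isomorphism criterion.

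**Enumeration.** For $\mathcal A$ there are $\varphi(q-1)$ choices of $\xi$ and $\beta$ choices of $j$.

For $\mathcal B$, either $\xi$ is primitive and $t$ is even, or $q\equiv3\pmod4$ and $-\xi$ is primitive. This gives $\delta\varphi(q-1)$ choices of $\xi$. There are $\lfloor h/2\rfloor$ sets $\{j,1-j\}$ of size two.

Every $\xi$ has $k$ conjugates, so the formula in the theorem counts the oriented maps. All are chiral. Forgetting the orientation halves their number, and adding the Petrie duals doubles it again. ∎

**Remark.** Along the faces of $\mathcal B(\xi,j)$ the labels advance by a constant $s\in\{j,1-j\}$. The face length $\ell(s)$ is therefore $h/\gcd(h,s)$ if $\xi^s\ne1$, and $\operatorname{lcm}(p,h/\gcd(h,s))$ otherwise. The Euler characteristic is $q-qh+qh/\ell(j)+qh/\ell(1-j)$.

## 5. Six vertices

By Proposition 5 only the dihedral types occur, and $m=|K|$ is 1 or 2. Equation (1) reads $t=m|X|$.

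For $m=1$ we have $G=A_5$ and $H=D_5$. The group $\operatorname{Aut}A_5=S_5$ acts regularly on the 120 ordered pairs of involutions generating a subgroup $D_5$. So there is one marked group, and it has no nontrivial automorphism.

Of the 50 elements outside $H$, ten are involutions, and two of these commute with $s_2$. Four elements of $G$ conjugate $s_2$ to $s_1$, and two of them lie outside $H$. The numbers of data of types $1$, $2^*$, $2\mathrm{ex}$, $4^*$ are therefore
$$2,\quad10,\quad2,\quad50.$$

For $m=2$ we have $G=A_5\times C_2$ and $H=D_{10}$. Since $s_1s_2$ has order 10, exactly one $s_i$ lies in $A_5$. In particular $s_1$ and $s_2$ are not conjugate, which excludes type $2\mathrm{ex}$. Each datum of the other three types with $m=1$ has four lifts. They are distinguished by the values of the unique nontrivial character of $G$, and there is one lift for each pattern $(+,-,\pm)$ and $(-,+,\pm)$. The numbers of data are now
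$$8,\quad40,\quad0,\quad200.$$

Hence $N_1^{+-+}=N_1^{-+-}=2$ for $t=2$, and $N_{2^*}^{+--}=10$ for $t=4$. All other subtracted terms in (2) vanish. This gives the table in Theorem 3(a).

Neither group has a character taking both $s_1$ and $s_2$ to $-1$. These elements reverse the local orientation at the base vertex, in a map and in its Petrie dual. So none of the maps is orientable. ∎

## 6. Four vertices

Put $m=|K|$, so that $a$ has order $3m$ and $K=\langle a^3\rangle$. Apply Proposition 5(a) to the preimage of $A_4$. It gives $G=QH$, where $Q$ is normal and centralised by $K$, and $Q\cap H=\langle z\rangle$. There are two possibilities:

* $Q=C_2^2$ and $z=1$;
* $Q=Q_8$, $m$ is even, and $z=a^{3m/2}$.

The group $H/K$, which is $C_3$ or $S_3$, acts faithfully on $Q/\langle z\rangle$. Conversely, every such action on $Q$ gives a marked group: take $Q\rtimes H$ and identify the two copies of $z$.

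Now $\operatorname{Aut}Q$ is $S_3$ or $S_4$. In either group the elements of order 3 form one conjugacy class, with centralisers of order 3. The ordered pairs of noncommuting transpositions form one regular conjugation orbit. Hence there are $\gcd(2,m)$ marked groups with cyclic $H$, each with three automorphisms. There are also $\gcd(2,m)$ marked groups with dihedral $H$, each with only the trivial automorphism.

**Involutions.** Choose representatives $u$ of the three nontrivial cosets of $\langle z\rangle$ in $Q$. They satisfy $u^2=z$. Each $g\notin H$ is uniquely $uy$ with $y\in H$. A reflection $s$ fixes exactly one of the three cosets. It inverts the elements of that coset, since they have the form $vv^s$ up to a factor $z$.

If $(uy)^2=1$, then $y$ fixes $u\langle z\rangle$. So the involutions outside $H$ are:

1. $uy$, where $y$ is a reflection fixing $u\langle z\rangle$; there are $3m$ of these in each dihedral marked group;
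2. $uc$, where $c\in K$ and $c^2=z$.

Taking the two possibilities for $Q$ together, the elements $c$ in the second item are the $\gcd(4,m)$ solutions of $c^4=1$ in $K$.

**Characters.** Every character $G\to\{\pm1\}$ is trivial on $Q$. The character taking both $s_i$ to $-1$ always exists. Those taking the $s_i$ to opposite signs exist exactly when $m$ is even and $z\in\langle a^2\rangle$. For even $m$ this holds in $\gcd(2,m/2)$ of the dihedral marked groups, including all those with involutions of the second kind.

For even $m$, let $\eta(m)$ be the number of solutions of $c^4=1$ in $K$ that are odd powers of $a$. Thus $\eta(m)=1,2,0$ for $m\equiv2\pmod4$, $m\equiv4\pmod8$, $m\equiv0\pmod 8$, respectively.

**Type 1 ($t=m$).** Let $u$ be the representative inverted by $s_2$. Looking in $S_4$, we see that $g$ must be $uc$ or $ucs_2$ with $c\in K$. The relations hold exactly when $c^2=z$. Hence
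$$N_1=2\gcd(4,t),\qquad N_1^{---}=\gcd(4,t),$$
and for even $t$,
$$N_1^{+-+}=\gcd(4,t),\qquad N_1^{-+-}=2\eta(t).$$
The last two numbers are zero for odd $t$.

**Type $2^*$ ($t=2m$).** The list of involutions gives
$$N_{2^*}=3m\gcd(2,m)+3\gcd(4,m),\qquad N_{2^*}^{---}=3m\gcd(2,m).$$
Also $N_{2^*}^{+--}=\frac{3m}2\gcd(2,m/2)+3\eta(m)$ for even $m$, and this number is zero for odd $m$.

**Type $2\mathrm{ex}$ ($t=2m$).** If $s_2^{uy}=s_1$, then $s_2^u\in H$. So $s_2$ fixes $u\langle z\rangle$, and $s_2^u=s_2z$. If $m$ is odd, two elements $y\in H$ conjugate $s_2z$ to $s_1$. If $m$ is even, there are four such $y$ when $z$ is an odd power of $a$, and none otherwise. Hence $N_{2\mathrm{ex}}=2\eta(t)$ and $e_{2\mathrm{ex}}=0$.

**Type $4^*$ ($t=4m$).** Every $g\notin H$ is allowed, so $N_{4^*}=18m\gcd(2,m)$.

**Cyclic types.** Dividing the number of choices of $g$ by three gives
$$N_{2^P\mathrm{ex}}=\gcd(4,t)=N_1^{---},\qquad N_{5^*}=3m\gcd(2,m)=N_{2^*}^{---}\quad(t=2m).$$
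So every kernel has a larger normaliser, and both classes are empty.

Substitution in (2) gives $e_1=2\gcd(4,t)$ and
$$\begin{aligned}
2e_{2^*}&=3m\gcd(2,m)+3\gcd(4,m)-\gcd(4,2m) &&(t=2m),\\
2e_{4^*}&=15m\gcd(2,m)-3\eta(2m) &&(t=4m).
\end{aligned}$$
These are the entries of Theorem 3(b). ∎

## 7. Three vertices

### Normal vertex stabilisers

Suppose $H$ is normal of index $n\in\{2,3\}$. By the theory of cyclic extensions, the data correspond bijectively to pairs $(\alpha,c)\in\operatorname{Aut}H\times H$ such that $\alpha(c)=c$ and $\alpha^n$ is conjugation by $c$. Here $\alpha$ is conjugation by $g$, and $c=g^n$.

For $H=D_r$, write $\rho_x=a^xs_2$, so that $s_2=\rho_0$ and $s_1=\rho_1$. The automorphisms preserving $\langle a\rangle$ are $\rho_x\mapsto\rho_{fx+b}$, with $f$ a unit of $\mathbb Z_r$. For these, the conditions are the following equations in $\mathbb Z_r$:
$$c=a^{-j}:\qquad f^n=1,\quad(1+f+\dots+f^{n-1})b=2j,\quad(f-1)j=0; \tag{4}$$
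$$c=\rho_j:\qquad f^n=-1,\quad(1-f)j=b. \tag{5}$$
Other automorphisms exist only for $r=2$, where there are two of order 2 and two of order 3.

### Non-normal vertex stabilisers

**Lemma 6.** *If $n=3$ and $H$ is not normal, one of the following holds.*

*(A) $H$ is dihedral and $G=U\rtimes\langle s_1\rangle$, where $U$ is abelian, is inverted by $s_1$, and contains $K=\langle a\rangle$ with index 3.*

*(B) $G=C_3\rtimes H$ and $a$ inverts $C_3$. The subgroup $C_3$ is determined by the marked group.*

*(C) $G=S_4$ and $H=D_4$.*

*Proof.* We have $G/K=S_3$. Put $L=K\cap\langle a\rangle$, so that $|K:L|\le2$.

Suppose first that $L$ is normal in $G$. Then $G/L$ has a unique subgroup $U/L$ of order 3, and it lies in $(G/L)'$. Since $\operatorname{Aut}L$ is abelian, $U$ centralises $L$. Hence $U$ is abelian.

If $a\in K$, then $H$ is dihedral and $K=L=\langle a\rangle$. The element $s_1$ inverts both $L$ and $U/L$. So $x\mapsto xx^{s_1}$ induces a homomorphism $U/L\to L$ whose image is both fixed and inverted by $s_1$. It is therefore trivial, and (A) holds.

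If $a\notin K$, then $a$ centralises $L$ and inverts $U/L$. The image $[U,\langle a\rangle]$ of $x\mapsto x^{-1}x^a$ is thus a complement to $L$ in $U$. It is normal in $UH=G$, which gives (B).

Finally, suppose that $L$ is not normal in $G$. Then it is not characteristic in $K$. This forces $K=\langle s_i,a^2\rangle\cong C_2^2$ and $H=D_4$. The group $H$ acts nontrivially on $K$ and preserves $L$, while $G$ does not preserve $L$. So $G/K$ acts faithfully on $K$. By the Frattini argument the normaliser of a Sylow 3-subgroup complements $K$, and $G=S_4$. ∎

The data in these cases are as follows, subject to the relations of the type. Here $r$ is the order of $a$.

* In (A), $g=w$ or $g=ws_1$, with $w\in U\setminus K$. Each form gives $r$ data, indexed by the element $j\in\mathbb Z_r$ with $w^3=a^j$.
* In (B), $r$ is even. There is one marked group with cyclic $H$. There are two with dihedral $H$, according to which $s_i$ lies in $K$. The data are $g=wy$, with $w$ a fixed generator of $C_3$ and $y\in H$. Such a $g$ is an involution exactly when $y$ is an involution outside $K$.
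* In (C) there are two marked groups, according to which $s_i$ lies in $K$. Each has two automorphisms. There are 16 elements outside $H$, of which four are involutions.

If $H$ is normal of index 3, there is no involution outside $H$.

### Proof of Theorem 3(c)

Put $\mu=[t\equiv2\bmod4]$.

**Type 1 ($r=2t$).** Since $g$ commutes with $s_2$, looking in $S_3$ shows that $s_2\in K$.

In (B) we obtain $g=wa^t$ and $g=wa^ts_2$, for odd $t$ only. Both admit $(-,+,-)$. The second admits $(+,-,+)$ and $(-,-,-)$, and the first admits neither.

In (C) we have $t=2$. The two transpositions commuting with $s_2$ give one datum, whose only nontrivial pattern is $(-,+,-)$. Thus
$$N_1=N_1^{-+-}=2[t\text{ odd}]+[t=2],\qquad N_1^{+-+}=N_1^{---}=N_1^\circ=[t\text{ odd}].$$

**Type $2^*$ ($r=t$).** Case (A) gives $t$ data. For even $t$, each marked group in (B) gives $t/2$ data with $y$ a reflection and $\mu$ data with $y=a^{t/2}$. Case (C) gives four data when $t=4$. Hence
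$$N_{2^*}=t+t[t\text{ even}]+2\mu+4[t=4],\qquad N_{2^*}^{---}=t+t[t\text{ even}].$$

The pattern $(+,-,-)$ requires $t$ to be even. It is then admitted by:

* the $t/2$ data in (A) with $j$ odd;
* all $t/2+\mu$ data in (B) with $s_1\in K$;
* the $\mu$ data in (B) with $s_2\in K$ and $y=a^{t/2}$;
* the two data in (C) with $s_1\in K$, when $t=4$.

So $N_{2^*}^{+--}=t+2\mu+2[t=4]$ for even $t$.

**Type $2\mathrm{ex}$ ($r=t$).** If $H$ were not normal, the conjugate elements $s_1,s_2$ would map to the same transposition of $S_3$. Then $\bar g$ would centralise it, forcing $g\in H$. So $H$ is normal, and we use (4) and (5) with $b=1$.

For even $t$ there is no solution, by parity. For odd $t$, each admissible $f$ determines a unique $j$, so each system has $\kappa$ solutions. For $t=2$ there is one further datum, with $\alpha$ of order 3 and $G=A_4$. Thus
$$N_{2\mathrm{ex}}=2\kappa[t\text{ odd}]+[t=2],\qquad N_{2\mathrm{ex}}^{--+}=\kappa[t\text{ odd}],$$
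where the second number counts the solutions of (4).

**Type $4^*$ ($r=t/2$).** Cases (A), (B) and (C) give $t$, $2t[4\mid t]$ and $16[t=8]$ data.

There are $\kappa$ cube roots of $-1$ in $\mathbb Z_r$, so (5) has $r\kappa$ solutions. When $H$ and $\langle a\rangle$ are normal we have $G/\langle a\rangle\cong C_6$. Hence $g\mapsto gs_2$ interchanges the data of (4) and (5), and (4) also has $r\kappa$ solutions. For $r=2$, the automorphisms of order 3 give two more data. Therefore
$$N_{4^*}=t+t\kappa+2t[4\mid t]+2[t=4]+16[t=8]\qquad(t\text{ even}).$$

**Type $2^P\mathrm{ex}$ ($r=2t$).** The only datum is $g=wa^t$ in (B), with $t$ odd. So $N_{2^P\mathrm{ex}}=N_{2^P\mathrm{ex}}^{--}=[t\text{ odd}]$.

**Type $5^*$ ($r=t$).** Case (B) gives $t[t\text{ even}]$ data. If $H$ is normal, then $a^g=a^f$ and $g^3=a^j$, where $f^3=1$ and $(f-1)j=0$. Hence
$$N_{5^*}=t[t\text{ even}]+\sum_{f^3=1}\gcd(f-1,t).$$

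Now (2) gives the table, and (3) gives
$$4e_{5^*}=\sum_{f^3=1,\ f\ne1}\bigl(\gcd(f-1,t)-[t\text{ odd}]\bigr).$$
Each gcd has the parity of $t$, so this is the stated formula. ∎

## 8. Two vertices

The graph $K_2$ has one embedding and $K_2^{(2)}$ has two. All three are in class 1.

For larger $t$, let $\sigma^\pm(r)$ be the number of solutions of $f^2=\pm1$ in $\mathbb Z_r$, and put
$$\begin{aligned}
\omega(r)&=r\varphi(r)+4[r=2],\\
\iota(r)&=\sum_{f\in\mathbb Z_r,\ f^2=1}\gcd(f+1,r)+2[r=2],\\
\lambda(r)&=\#\{(f,b,j)\in\mathbb Z_r^3: f^2=1,\ (f+1)b=2j,\ (f-1)j=0\}.
\end{aligned}$$
Thus $D_r$ has $\omega(r)$ automorphisms, of which $\iota(r)$ have order at most 2.

**Theorem 7.** *Let $n=2$ and $t\ge3$. Then $e_1=\sigma^+(t)$ and $2e_2=\varphi(t)-\sigma^+(t)$. If $t=2r$, then*
$$2e_{2^*}=\iota(r)-\sigma^+(t),\qquad 2e_{2\mathrm{ex}}=\sigma^-(t),\qquad 4e_3=\omega(r)-2\iota(r)-\varphi(t)+2\sigma^+(t).$$
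*If $t=4r$, then*
$$2e_{4^*}=\lambda(r)+r\sigma^-(r)+4[r=2]-[r=1]-\sum_{f\in\mathbb Z_{2r},\ f^2=1}\gcd(f+1,r).$$
*Apart from Petrie duals of these maps, there are no other edge-transitive embeddings.*

*Proof.* In the vertex-transitive types $H$ is normal, and we use (4) and (5) with $n=2$.

*Type 1.* Here $H=D_t$, $c=1$, $b=0$ and $f^2=1$. So $N_1=\sigma^+(t)$. For even $t$ each datum admits every sign pattern.

*Type $2^*$.* Here $H=D_{t/2}$, $c=1$ and $\alpha^2=1$, so $N_{2^*}=\iota(t/2)$. The pattern $(+,-,-)$ is admitted exactly when $t=4r$ and $\alpha$ preserves the corresponding character of $H$. This means that $b$ is even, with one further automorphism when $r=1$. Hence
$$N_{2^*}^{+--}=[r=1]+\sum_{f\in\mathbb Z_{2r},\ f^2=1}\gcd(f+1,r).$$

*Type $2\mathrm{ex}$.* Here $H=D_r$, $t=2r$ and $b=1$. System (4) reduces to $f=2j-1$ and $(2j-1)^2\equiv1\pmod t$, so it has $\sigma^+(t)$ solutions. System (5) requires $r$ to be odd and has $\sigma^-(t)$ solutions. For $r=2$, the automorphism $\alpha$ must swap $s_1$ and $s_2$, so no further datum arises.

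*Type $4^*$.* Here $H=D_r$ and $t=4r$. Systems (4) and (5) have $\lambda(r)$ and $r\sigma^-(r)$ solutions. For $r=2$, the two further automorphisms of order 2 each allow two values of $c$.

*Cyclic types.* The relations $a^g=a^f$ and $g^2=a^j$, with $f^2=1$, are preserved by inverting $a$ and $g$. This inversion is induced by conjugation by $r_2$ in type $2^P\mathrm{ex}$, and by $r_1$ in type $5^*$. Both classes are therefore empty.

Formula (2) now gives the vertex-transitive counts. In the four remaining types, $G$ equals the stabiliser of each vertex.

*Type 2.* The group $P_2$ is the free product of the groups generated by $r_2$, $r_1$ and $r_1^{r_0}$. A quotient gives an embedding of $K_2^{(t)}$ exactly when both $(r_1,r_2)$ and $(r_1^{r_0},r_2)$ map to generating pairs of involutions of $G=D_t$. The images of $r_2,r_1,r_1^{r_0}$ are then $\rho_0,\rho_1,\rho_f$, with $f$ a unit. So there are $\varphi(t)$ kernels.

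Every flag stabiliser lies in $P_2$, since the graph is bipartite. Hence exactly $\sigma^+(t)$ of these kernels are normal in $\Gamma$, which gives $e_2$.

*Type 3.* The group $P_3$ is the free product of the groups generated by the four $E$-conjugates of $r_1$. As in type 2, we need two generating pairs of involutions of $G=D_r$, where $t=2r$. The pairs differ by a unique automorphism, so there are $\omega(r)$ kernels.

The group $P_3$ is normal in $\Gamma$, with intermediate groups $P_2$, $P_{2^*}$ and $P_{2^P}$. The $\iota(r)$ kernels of each of the types $2^*$ and $2^P$ lie in $P_2$, hence in $P_3$. The $\varphi(t)$ kernels of type 2 also lie in $P_3$, because $t$ is even and $f$ is odd. Inclusion–exclusion, as in (3), gives $e_3$.

*Type 4.* One vertex stabiliser is cyclic and the other is generated by two involutions. Hence $t=|G|\le2$.

*Type 5.* The group $G$ is cyclic, and $r_2$ inverts the generators $r_1r_2$ and $(r_1r_2)^{r_0}$ of $P_5$. So $r_2$ normalises the kernel, and the class is empty. ∎

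## 9. Proof of Theorem 1

By Proposition 5 and Theorem 3(a), an edge-transitive embedding requires $n$ to be a prime power, or $n=6$ and $t\mid8$. In the latter case embeddings exist, and all are non-orientable.

It remains to give an orientable embedding for every prime power $n$ and every $t$. For $n\ge5$, use a map $\mathcal A$ when $t$ is odd and a map $\mathcal B$ when $t$ is even. For $n=4$ we found $N_1^{---}>0$, and for $n=3$ we found $N_{2^*}^{---}>0$. In both cases the pattern says that the kernel consists of even words. For $n=2$, embed the $t$ parallel edges in the sphere. ∎
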